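\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0},colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Controlling Primes in Computable UFDs by Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov and Mileti proved that any $\Pi^0_2$ set of rational primes is the set of those that remain prime in some computable UFD extending $\mathbb{Z}$. Their ring is the limit of a tower of extensions and localizations. We give a short proof in which the ring is defined in one step, as an intersection of valuation rings in $\mathbb{Q}(t_0,t_1,\dots)$. Unique factorization can be read off from the valuations, and computability comes from the fact that a rational function involves only finitely many variables. The ring is in addition a Euclidean domain.
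\end{abstract}

\maketitle

\section{Introduction}

Knowing how to add and multiply in a ring does not always tell us how to recognize its primes, even when factorization is unique. This paper gives a simple explanation of how badly recognition can fail. We use \cite{Soare} as our reference for computability theory.

\begin{definition}
A \emph{computable presentation} of a ring is an isomorphic copy of it on a computable subset of $\mathbb{N}$ in which addition and multiplication are computable. A ring given by such a presentation is a \emph{computable ring}.
\end{definition}

The primes of $\mathbb{Z}$ are decidable, and by a method of Kronecker so are those of $\mathbb{Z}[x]$. On the other hand, for suitable computable fields $F$ the primes of $F[x]$ are undecidable; see the surveys \cite{Miller,SHT}. Outside the class of UFDs, Evron, Mileti, and Ratliff-Crain \cite{EMR} showed that either of the sets of primes and of irreducibles can be computable while the other is not. The arithmetical hierarchy allows a finer measurement.

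\begin{definition}
A set $Q \subseteq \mathbb{N}$ is $\Pi^0_2$ if, for some computable relation $R$,
\[
i \in Q \Longleftrightarrow (\forall x)(\exists y)\, R(x,y,i).
\]
\end{definition}

In a computable integral domain, an element $r$ is prime exactly when
\[
r \neq 0 \ \wedge\ (\forall c)[rc \neq 1] \ \wedge\ (\forall a,b,c)(\exists d)[rc = ab \rightarrow (rd = a \vee rd = b)],
\]
so the primes form a $\Pi^0_2$ set. The following theorem shows that every $\Pi^0_2$ pattern already occurs among the rational primes $p_0 < p_1 < p_2 < \cdots$.

\begin{theorem}[Dzhafarov and Mileti \cite{DM}] \label{t:Main}
For every $\Pi^0_2$ set $Q$ there is a computable UFD $A$ such that:
\begin{itemize}
\item $A$ contains $\mathbb{Z}$ as a subring.
\item For all $i$, the element $p_i$ is prime in $A$ if and only if $i \in Q$.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof. The ring we obtain is also Euclidean (Proposition~\ref{p:Euclidean}), so the deduction made in \cite{DM} yields a stronger form of the corollary stated there for UFDs.

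\begin{corollary}
There is a computable Euclidean domain whose set of primes is $\Pi^0_2$-complete in each computable presentation, uniformly in an index for that presentation.
\end{corollary}

\begin{proof}
Take the ring built below from a $\Pi^0_2$-complete set $Q$. In any computable presentation we can search for $1$, the only $a$ with $a^2 = a$ and $a + a \neq a$. Sending $i$ to the sum of $p_i$ copies of $1$ then reduces $Q$ to the set of primes.
\end{proof}

The proof in \cite{DM}, which is the only earlier one we know, proceeds in stages. It adjoins a factorization $p_i = xy$, inverts $y$ when new evidence for $i \in Q$ appears, and then adjoins a fresh factorization. Most of the work lies in controlling the resulting tower. One follows units, associates, primes, and algorithms for divisibility through both kinds of extension, and applies Nagata's Criterion to keep each ring a UFD. A separate analysis then shows that the union is a UFD.

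We keep the idea of a factorization that is cancelled when one factor turns out to be a unit, but we dispense with the tower. Instead, we specify the primes of the final ring in advance, by their valuations. Each $p_i$ receives its Gauss valuation on $\mathbb{Q}(t_0,t_1,\dots)$. If $i \notin Q$, it also receives a second valuation, obtained from the first by rescaling one variable. The ring $A$ consists of the elements with no negative value, and $p_i$ has one prime factor for each of its valuations. We cannot compute which variables are rescaled. However, a rescaling affects a rational function only if the variable occurs in it, and this will be enough to enumerate $A$.

The algebraic tools are classical. Lemma~\ref{l:Criterion} is an elementary case of the theory of Krull domains (see \cite{Matsumura}). Eakin and Heinzer \cite{EH}, for instance, intersect valuation rings of a rational function field to prescribe class groups. Proposition~\ref{p:Euclidean} uses Kronecker's device of forming a greatest common divisor with new indeterminates; compare \cite{AAM}. Our contribution is the choice of valuations and the observation that their intersection is computably enumerable (c.e.). No result from these sources or from \cite{DM} is assumed below.

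\section{Reading Factorizations from Valuations}

A \emph{valuation} on a field $K$ is a map $v \colon K \to \mathbb{Z} \cup \{\infty\}$ that takes the value $\infty$ exactly at $0$ and satisfies
\[
v(fg) = v(f) + v(g) \qquad \text{and} \qquad v(f+g) \geq \min\{v(f),v(g)\}.
\]

\begin{lemma} \label{l:Criterion}
Let $V$ be a set of valuations on a field $K$, and suppose the following.
\begin{enumerate}
\item Each nonzero $f \in K$ has $v(f) = 0$ for all but finitely many $v \in V$.
\item For each $v \in V$ there is $\pi_v \in K$ with value $1$ at $v$ and value $0$ at every other member of $V$.
\end{enumerate}
Then $A = \{f \in K : v(f) \geq 0 \text{ for all } v \in V\}$ is a UFD in which each $\pi_v$ is prime.
\end{lemma}

\begin{proof}
The valuation axioms show that $A$ is a subring of $K$ whose units are the elements with all values $0$. For $f \in A$, we have $f/\pi_v \in A$ if and only if $v(f) > 0$. Since $v(fg) = v(f) + v(g)$, it follows that the nonzero nonunit $\pi_v$ is prime. If $f \in A$ is nonzero, then dividing $f$ by the finite product $\prod_{v \in V} \pi_v^{v(f)}$ leaves an element with all values $0$, that is, a unit. So every nonzero nonunit of $A$ is a product of primes, and $A$ is a UFD.
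\end{proof}

\section{Splitting a Prime}

Let $T = \{t_0,t_1,\dots\}$ be a set of indeterminates and let $K = \mathbb{Q}(T)$. We represent elements of $K$ as fractions $g/h$ with $g,h \in \mathbb{Z}[T]$ and $h \neq 0$. Sums and products of fractions are computable, and equality is decided by cross-multiplying.

For a rational prime $p$ and nonzero $g \in \mathbb{Z}[T]$, let $v_p(g)$ be the largest $e$ such that $p^e$ divides every coefficient of $g$. Because $\mathbb{F}_p[T]$ is an integral domain, we have $v_p(gh) = v_p(g) + v_p(h)$. Hence $v_p(g/h) = v_p(g) - v_p(h)$, together with $v_p(0) = \infty$, defines a valuation on $K$ (for the inequality, pass to a common denominator). This is the \emph{Gauss valuation} at $p$.

Now let $q_0,q_1,\dots$ be a computable sequence of rational primes, with repetitions allowed, to be chosen in the next section. Let $\sigma_k$ be the automorphism of $K$ that sends $t_k$ to $q_kt_k$ and fixes the other variables, and define the valuation
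\[
w_k = v_{q_k} \circ \sigma_k.
\]
Both $v_p(f)$ and $w_k(f)$ are computable from $p$, $k$, and a fraction for $f$. Directly from the definitions, we have the following two facts about the family of all $v_p$ and $w_k$.
\begin{enumerate}
\item[(F1)] The variable $t_k$ has value $1$ at $w_k$ and value $0$ elsewhere.
\item[(F2)] A rational prime $p$ has value $1$ at $v_p$ and at each $w_k$ with $q_k = p$, and value $0$ elsewhere.
\end{enumerate}
In particular, these valuations are pairwise distinct.

\begin{lemma} \label{l:Finite}
From a nonzero fraction $f = g/h$ we can compute a finite set $D$ of primes and a finite set $J \subseteq \mathbb{N}$ such that
\[
v_p(f) = 0 \text{ for all } p \notin D \qquad \text{and} \qquad w_k(f) = v_{q_k}(f) \text{ for all } k \notin J.
\]
\end{lemma}

\begin{proof}
Let $D$ consist of the primes dividing some nonzero coefficient of $g$ or $h$, and let $J$ consist of the $k$ such that $t_k$ occurs in $g$ or $h$. If $p \notin D$, then $v_p(g) = v_p(h) = 0$. If $k \notin J$, then $\sigma_k(f) = f$.
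\end{proof}

\section{Construction and Verification}

Let $Q$ be $\Pi^0_2$, as witnessed by the computable relation $R$. The set
\[
\{(i,n) : (\forall x < n)(\exists y)\, R(x,y,i)\}
\]
is c.e.\ and contains every pair $(i,0)$. Enumerate it without repetition as $(i_0,n_0)$, $(i_1,n_1), \dots$, and let $q_k = p_{i_k}$. Then each $p_i$ occurs in the sequence $q_0,q_1,\dots$, and it occurs infinitely often if and only if $i \in Q$.

Call $k$ \emph{terminal} if $q_\ell \neq q_k$ for all $\ell > k$. The set of nonterminal indices is c.e. The number of terminal $k$ with $q_k = p_i$ is zero if $i \in Q$, and one if $i \notin Q$. Define
\begin{align*}
V & = \{v_p : p \text{ is a rational prime}\} \cup \{w_k : k \text{ is terminal}\}, \\
A & = \{f \in K : v(f) \geq 0 \text{ for all } v \in V\}.
\end{align*}
As a subring of $K$, the ring $A$ contains $\mathbb{Z}$.

\begin{proposition}
$A$ has a computable presentation.
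\end{proposition}

\begin{proof}
Let $f$ be a nonzero fraction, and compute $D$ and $J$ as in Lemma~\ref{l:Finite}. We claim that $f \in A$ if and only if both of the following hold:
\begin{itemize}
\item $v_p(f) \geq 0$ for each $p \in D$.
\item For each $k \in J$, either $w_k(f) \geq 0$ or $k$ is nonterminal.
\end{itemize}
They are necessary by the definition of $A$. Conversely, the first gives $v_p(f) \geq 0$ for every $p$, and hence $w_k(f) = v_{q_k}(f) \geq 0$ for every $k \notin J$. The second takes care of the terminal $k \in J$.

This criterion is a finite conjunction of c.e.\ conditions, so we can enumerate the fractions that lie in $A$. Discarding any that equals an earlier one, we obtain a computable list $a_0,a_1,\dots$ of $A$ without repetition. Given $m$ and $n$, we can search this list for $a_m + a_n$ and for $a_ma_n$. Thus $n \mapsto a_n$ is an isomorphism onto $A$ from a computable ring with underlying set $\mathbb{N}$.
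\end{proof}

\begin{proposition} \label{p:UFD}
$A$ is a UFD, and $p_i$ is prime in $A$ if and only if $i \in Q$.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma~\ref{l:Criterion}. Let $f \neq 0$, with $D$ and $J$ as in Lemma~\ref{l:Finite}. If $v_p(f) \neq 0$, then $p \in D$. If $w_k(f) \neq 0$, then $k \in J$ or $q_k \in D$. Each prime equals $q_k$ for at most one terminal $k$, so (1) holds.

For (2), we use (F1) and (F2), treating the valuations attached to each $p = p_i$ together.
\begin{itemize}
\item Suppose that $i \in Q$. No terminal $k$ has $q_k = p$, so we may take $\pi_{v_p} = p$.
\item Suppose that $i \notin Q$. Exactly one terminal $k$ has $q_k = p$, so we may take $\pi_{w_k} = t_k$ and $\pi_{v_p} = p/t_k$.
\end{itemize}
This covers every member of $V$, so $A$ is a UFD and all of these elements are prime. In the first case $p_i$ is therefore prime. In the second, $p_i = t_k \cdot (p_i/t_k)$ is a product of two primes, and so it is not prime.
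\end{proof}

Theorem~\ref{t:Main} is now proved. We end with the additional property promised in the introduction.

\begin{proposition} \label{p:Euclidean}
$A$ is a Euclidean domain with respect to the function $N \colon A \setminus \{0\} \to \mathbb{N}$ given by $N(f) = \sum_{v \in V} v(f)$.
\end{proposition}

\begin{proof}
The sum is finite by the proof of Proposition~\ref{p:UFD}. Let $a,b \in A$ with $b \neq 0$ and $b \nmid a$. Write $a = g/d$ and $b = h/d$ with $g,h,d \in \mathbb{Z}[T]$. Choose distinct variables $t_k$ and $t_\ell$ that occur in neither $g$ nor $h$. Both lie in $A$ by (F1), and we let
\[
r = a - (t_k + t_\ell)\, b = (g - t_kh - t_\ell h)/d.
\]
No two of the polynomials $g$, $t_kh$, and $t_\ell h$ share a monomial, so $r \neq 0$. Moreover, the value of any $v \in V$ at a nonzero polynomial is the least of its values at the terms of that polynomial. Hence
\[
v(r) = \min\{v(a),\ v(t_k) + v(b),\ v(t_\ell) + v(b)\} = \min\{v(a),v(b)\},
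\]
where the last step uses $\min\{v(t_k),v(t_\ell)\} = 0$, from (F1). Since $a/b \notin A$, some $v \in V$ has $v(a) < v(b)$. Summing over $V$ gives $N(r) < N(b)$.
\end{proof}

\end{document}
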